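\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Lp}{Lp}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\wh}{\widehat}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\vartriangleleft}

\title{Lightface mice from optimal determinacy hypotheses, without higher sharps}
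\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Zhu's theorem that an $(\omega,\omega_1)$-iterable
$M_{2n+1}^{\#}$ exists if all $\Delta^1_{2n+2}$ sets and all
$\boldsymbol{\Pi}^1_{2n+1}$ sets are determined. A minimal counterexample
argument takes the place of the theory of higher sharps.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the following theorem of Zhu \cite{zhu}.

\begin{theorem}\label{thm:main}
For each $n<\omega$, these statements are equivalent.
\begin{enumerate}
\item $\boldsymbol{\Pi}^1_{2n+1}$-determinacy and $\Delta^1_{2n+2}$-determinacy
hold.
\item For every real $x$ there is an $(\omega_1,\omega_1)$-iterable
$M_{2n}^{\#}(x)$, and there is a bounded $N\subseteq\omega_1$ such that
$M_{2n}(N)$ has $2n+1$ Woodin cardinals.
\item An $(\omega,\omega_1)$-iterable $M_{2n+1}^{\#}$ exists.
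\end{enumerate}
\end{theorem}

As in \cite{zhu}, the implication to be proved is $2\Rightarrow3$. Its case
$n=0$ is due to Woodin \cite{sw}. The implication $3\Rightarrow1$ is due to
Neeman and Woodin \cite{nee1,nee2}. For $1\Rightarrow2$, M\"uller, Schindler and
Woodin \cite[\S3]{msw} obtain the mice $M_{2n}^\#(x)$ and a countable premouse
$\PP$ whose height is Woodin in $M_{2n}(\PP)$. They assume
$\Pi^1_{2n+2}$-determinacy, which follows from 1 by a theorem of Martin
(see \cite{ks}).

Clause 2 is printed in \cite{zhu} with $L[N]$ in place of $M_{2n}(N)$. For $n=0$
there is no difference. For $n>0$ the correction is necessary. Assume 3 and cut
$M_{2n+1}$ at its least Woodin cardinal. The result is a $\Sigma^1_3$-correct
set model of $\ZFC$ and of the first half of 2. It also satisfies the printed
second half, which follows from a true $\Sigma^1_3$ sentence. So if the printed
clause implied 3, then $\ZFC+3$ would prove its own consistency.

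Woodin approximates the branch through a maximal tree by branches that preserve
the theory of finitely many indiscernibles. If these cannot be found, there is
an infinite ``bad sequence'' of trees. Reflected to an iterable mouse, it gives
an iteration that moves one tuple of ordinals infinitely often, which is absurd.
For $n>0$, the indiscernibles of $M_{2n}(\Q)$ do not serve this purpose. Zhu
replaces them by indiscernibles for $L[T_{2n+1}]$. This requires his theory of
higher sharps \cite{sharps}, Steel's analysis of $L[T_{2n+1}]$, a Silver
dichotomy and $Q$-theory. We know of no other earlier proof.

Our proof uses none of these, and it is the same for all $n$. On any countable
set of premice $\Q$, a given piece of the theory of $M_{2n}^\#(\Q)$ agrees with
a member of a $\Sigma^1_{2n+2}$-normed family (Theorem~\ref{thm:norm}). Take a
member of least norm that some iteration fails to preserve infinitely often. It
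is also least for each tail of the iteration. So all models of the iteration
define it by the same formula, and it is preserved after all
(Lemma~\ref{lem:key}). For this, the iteration maps must act on $M_{2n}(\Q)$ and
not just on $\Q$. We ensure that by generating premice only through comparisons
and trees without drops. A background construction at the end gives iterability
for all trees.

The outline (suitable premice, short trees, bad sequences, limits of branches)
comes from \cite{sw,msw,zhu}. Lemma~\ref{lem:game} is a form of the comparison
game behind the description of $M_j^\#$ by game quantifiers in \cite{nee1,nee2}.
Theorem~\ref{thm:norm} is a variant of Martin's approximation argument
\cite{martin}. The use of a least approximation in Lemma~\ref{lem:key} is
adapted from the transfer theorem of Kechris and Woodin \cite{kw}.

\medskip
Here is the background we need. Fix $k=2n$ and assume clause 2. Premice are
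those of \cite{fsit,outline}, and their Woodin cardinals are witnessed by
extenders on the sequence. Trees are normal and countable. A tree is
\emph{plain} if it has no drops anywhere. ``Iterable'' means
$(\omega_1,\omega_1)$-iterable, and ``correct'' means $\Sigma^1_{k+2}$-correct.
The complexity of a subset of $HC$ is measured in the codes.

The letters $a,a'$ denote subsets of countable ordinals $o(a),o(a')$. Countable
premice and finite tuples are canonically coded by such sets. For $j\le k$, let
$\Lp_j(a)$ be $M_j(a)$ cut at its successor of $o(a)$, and let $\Lp=\Lp_k$. We
write $\vec\aleph$ for a tuple $(\aleph_1^V,\dots,\aleph_r^V)$. We use four
standard facts. For the first two see \cite{pwim,msw,nee2}. For the others see
\cite[\S\S11--12]{fsit} and \cite{many,pwim}, and see \cite{schl} for keeping
lifted trees normal.

\begin{itemize}
\item[(F1)] $\boldsymbol{\Pi}^1_{k+1}$-determinacy holds. $M_k(a)$ is correct,
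and so are its extensions by $\Col(\omega,\gamma)$ for $\gamma\le o(\Lp(a))$.
For each $\Sigma^1_{k+2}$ property $\Phi$ there is a sentence $\Phi^*$ such that
$\Phi(a)$ holds iff some level of $\Lp(a)$ projecting to $a$ satisfies $\Phi^*$.

\item[(F2)] Let $\Ss$ be a sound iterable $a$-premouse projecting to $a$. If
$\Ss$ is $j$-small, then $\Ss\pins\Lp_j(a)$. If $\Ss$ is not $j$-small but its
proper levels are, then $\Ss=M_j^\#(a)$. For $j=k$ these two conclusions are
$\Pi^1_{k+1}$ and $\Pi^1_{k+2}$ respectively, and iterability in a correct model
suffices for them. The iteration strategy of $M_j^\#(a)$ is unique.

\item[(F3)] ($\ZFC$) If the Mitchell--Steel construction reaches a level that is
not $(k+1)$-small, then the core of the first such level is iterable. Otherwise
it produces a model $L[\vec E]$ in which every Woodin cardinal of $V$ is Woodin,
which satisfies condensation, and whose levels projecting to $\omega$ are
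iterable.

\item[(F4)] If the construction is run in a premouse $\N$, with background
extenders from its sequence, then stacks on the cores of its levels lift to
stacks of plain trees on $\N$. In particular, let $a'\in M_j(a)$ with
$o(a')\le o(\Lp_j(a))$. The construction over $a'$ in $M_j(a)$, with critical
points above $o(a)$, gives a model which has a common iterate with $M_j(a')$.
Hence $M_j(a)$ computes $\Lp_j(a')$ and, from $\vec\aleph$, the truth value of
$M_j(a')\models\varphi(a',\vec\aleph)$, uniformly in $a'$.
\end{itemize}

The next notions depend on $j\le k$, and they apply to $a$-premice as well. The
\emph{$Q$-structure} of a passive premouse $\R$ is the least level of
$\Lp_j(\R)$ over which one can define a new bounded subset of $o(\R)$ or a
counterexample to the Woodinness of $o(\R)$. If there is none, we call $\R$
\emph{Woodin}. A cofinal branch $b$ of $\T$ is \emph{guided} if the
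$Q$-structure of $\M(\T)$ exists and is an initial segment of the possibly
illfounded model $\M_b^\T$. There is at most one such branch
\cite[\S6.2]{outline}. A tree is \emph{guided} if all its branches at limit
stages are. Smallness and (F2) give the following.

\begin{itemize}
\item[(Q)] Let $\M$ be the last model of a tree on a $(j+1)$-small premouse, and
suppose $\M$ is iterable. Let $\R\ins\M$ be passive, with $o(\R)$ at least the
length of each extender used. If the main branch drops, or if
$\M\models$ ``$o(\R)$ is not Woodin'', then $\R$ has a $Q$-structure, and it is
an initial segment of $\M$.
\end{itemize}

In a simultaneous comparison by least disagreement, we have the following.

\begin{itemize}
\item[(C)] It is impossible that all sides have the same last model and all main
branches drop.
\end{itemize}

Otherwise each main branch gives the same core embedding after its last drop. By
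the initial segment condition, the first extenders of these embeddings are
equal, so they were not part of a disagreement.

The \emph{guided comparison} of countably many countable passive premice
satisfying $\ZFC$ uses guided branches at limit stages. It stops in one of three
ways.
\begin{itemize}
\item It \emph{ends with $\R$} at a limit stage if the common part $\R$ is
Woodin.
\item It \emph{breaks down} on a side which reaches an illfounded model, or
which has no guided branch although the common part is not Woodin.
\item It \emph{ends with $\R$} if some last model $\R$ is an initial segment of
all the others. By (C) and the unsoundness of dropping iterates, $\R$ is then
the last model of a side whose main branch does not drop.
\end{itemize}
By (F4) and the uniqueness of guided branches, the process can be run in any
$M_j(a)$ in which the given family is hereditarily countable. By the proof of
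the comparison lemma, it stops by stage $\omega_1^{M_j(a)}$.

The following theorem, proved in Section~\ref{sec:game}, is our substitute for
higher sharps.

\begin{theorem}\label{thm:norm}
Let $\chi$ be the characteristic function of
$\{a:M_k(a)\models\varphi(a,\vec\aleph)\}$. There are a $\Sigma^1_{k+2}$ set $C$
of countable partial functions from $HC$ to $2$ and a $\Sigma^1_{k+2}$-norm on
$C$ such that
\begin{enumerate}
\item every restriction of $\chi$ to a countable set belongs to $C$;
\item members of $C$ of equal norm agree on their common domain.
\end{enumerate}
\end{theorem}

\section{The comparison game}\label{sec:game}

Put $A^j_\varphi=\{a:M_j(a)\models\varphi(a,\vec\aleph)\}$.

\begin{lemma}\label{lem:game}
For each $j<k$ and each $\varphi$ there is a formula $\psi$ with the following
property. For every $a$ there is a real $w$ such that for all reals $u$,
\[
a\in A^{j+1}_\varphi\Rightarrow(a,w,u)\in A^j_\psi
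\qquad\text{and}\qquad
a\notin A^{j+1}_\varphi\Rightarrow(a,u,w)\notin A^j_\psi .
\]
\end{lemma}

\begin{proof}
Work in $M_j(a,u_0,u_1)$. Side $e\in\{0,1\}$ is \emph{at fault} if $u_e$ does
not code a passive $a$-premouse satisfying $\ZFC$. If both reals code such
premice, run their guided comparison. A side is then at fault if the comparison
breaks down there, or if it ends with a non-Woodin $\R$ which is the last model
of that side, reached without a drop. Let $\psi$ say that either side $1$ is at
fault, or neither side is at fault and $M_j(\R)\models\varphi(a,\vec\aleph)$,
where $M_j(\R)$ is read as an $a$-premouse. This is expressible by (F4).

Let $w$ code $M_{j+1}(a)$ cut at its least Woodin cardinal above $a$. Read the
tree on the side of $w$ as a tree on $M_{j+1}(a)$. At a limit stage, (Q) shows
that the branch chosen by the strategy is guided, unless it does not drop and
its model is $M_j$ of the common part. In the latter case the common part is
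Woodin. So this side follows the strategy and does not break down. Its
nondropping models are Woodin, so it is never at fault.

If the other side is not at fault either, the comparison ends with a Woodin
$\R$. By (Q), $M_j(\R)$ is then a nondropping iterate of $M_{j+1}(a)$. The
iteration map fixes $a$ and $\vec\aleph$, so $\psi$ gives the right answer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $\Gamma_j$ be $\Sigma^1_{j+2}$ for even $j$ and $\Pi^1_{j+2}$ for odd $j$.
We prove the theorem for $A^j_\varphi$ and $\Gamma_j$ by induction on $j\le k$.
Norms take the value $\infty$ outside their domains.

Let $j=0$. Let $|c|$ be the least countable ordinal coding a tuple
$(\theta,\vec\alpha)$ such that for all $a\in\dom(c)$ we have $o(a)<\theta$ and
\[
c(a)=1\iff L_\theta[a]\models\varphi(a,\vec\alpha).
\]
This is a $\Sigma^1_2$-norm. Clause 2 is clear, and clause 1 follows by taking a
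countable hull.

Now let $j<k$. Given $\varphi$, take $\psi$ from Lemma~\ref{lem:game} and a
$\Gamma_j$-norm $|\cdot|$ for $A^j_\psi$. For a real $y$, let $H_y$ be the
countable transitive set of all sets with a code arithmetical in $y$. For a
sequence of reals $\vec w=(w_a:a\in\dom(c))$ in $H_y$, let $c[\vec w,y]$ be the
function
\[
(a,w_a,u)\mapsto1\ \text{ if }c(a)=1,\qquad
(a,u,w_a)\mapsto0\ \text{ if }c(a)=0,
\]
where $u$ ranges over the reals in $H_y$. Put
\[
\rho_c(y)=\min\{\,|c[\vec w,y]| : \vec w\in H_y\},
\]
with $\min\emptyset=\infty$. Let $C$ be the set of $c$ with $\rho_c(y)<\infty$
on a Turing cone. Order $C$ by putting $c\le d$ iff $\rho_c(y)\le\rho_d(y)$ on a
cone.

Quantifiers over $H_y$ are number quantifiers. So the relations
``$\rho_c(y)<\infty$ and $\rho_c(y)\le\rho_d(y)$'' and
``$\rho_c(y)<\rho_d(y)$'' are in $\Gamma_j$. They are Turing invariant in $y$,
and boldface $\Gamma_j$ Turing determinacy holds by (F1). Hence $\le$ is a
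prewellordering. Moreover ``on a cone'' may be written either as
$\exists y_0\forall y\ge_Ty_0$ or as $\forall y_0\exists y\ge_Ty_0$, so $\le$
gives a $\Gamma_{j+1}$-norm.

For clause 1, choose each $w_a$ by Lemma~\ref{lem:game}. For all large $y$,
$c[\vec w,y]$ is then a restriction of the characteristic function of
$A^j_\psi$. For clause 2, suppose $c$ and $d$ have equal norm. Then
$|c[\vec w,y]|=|d[\vec v,y]|<\infty$ for some $y,\vec w,\vec v$. If $c(a)=1$ and
$d(a)=0$, these two functions disagree at $(a,w_a,v_a)$, contrary to the
induction hypothesis.
\end{proof}

\section{The bad sequence argument}

We now prove $2\Rightarrow3$. From here on, $Q$-structures and the notions
derived from them refer to $j=k$.

The model $M_k(N)$ of clause 2 has only $k$ Woodin cardinals above $o(N)$, so it
has a Woodin cardinal $\delta\le o(N)$. If $N'\subseteq\delta$ codes $V_\delta$
in this model, then $\delta$ is Woodin in $M_k(N')$ by (F4). So we may assume
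that $o(N)$ is Woodin in $M_k(N)$, and that $o(N)$ is as small as possible. Fix
the correct model
\[
W=M_k(N).
\]
When we say that a premouse, tree or sequence is in $W$, we mean that it is in
$HC^W$.

\begin{definition}
A \emph{candidate} is a countable passive $(k+1)$-small premouse
$\Q\models\ZFC$ which has, for each $\gamma<o(\Q)$, a level that is not
$k$-small above $\gamma$. We write $\wh\Q=M_k^\#(\Q)$. Let $\I$ be the set of
candidates $\Q$ such that $\wh\Q$ has no new bounded subsets of $o(\Q)$ and, as
an ordinary premouse, is $(k+1)$-small and is countable and iterable in $W$.
\end{definition}

By smallness, a candidate has no Woodin cardinals, and for $\Q\in\I$ no ordinal
$\le o(\Q)$ is Woodin in $\wh\Q$. If a countable ordinal $\delta$ is the least
of $k+1$ Woodin cardinals in a $(k+1)$-small $\M$ satisfying condensation, then
$\M|\delta$ is a candidate, because $\M|\delta\prec_{\Sigma_1}\M$.

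\begin{lemma}\label{lem:hat}
Let $\M$ be $(k+1)$-small, and countable and iterable in $W$. Let $\Q\ins\M$ be
a candidate whose height $\delta$ is a cardinal of $\M$ or is $o(\M)$. Suppose
that $\M$ is $\delta$-sound or has a proper level that is not $k$-small above
$\delta$. Then either $\M$ is a $k$-small $\Q$-premouse, or $\wh\Q\ins\M$ and
hence $\Q\in\I$.
\end{lemma}

\begin{proof}
Suppose first that some $E$ on the $\M$-sequence has
$\crit(E)\le\delta<\lh(E)$, and take the first such $E$. By condensation,
$\M|\crit(E)$ is a candidate. So the ultrapower of $\M|\lh(E)$ by $E$ has a
level that is not $k$-small above $\delta$. By condensation it has one below its
cardinal $\lh(E)$. This is a proper level of $\M$, and it is a $\Q$-premouse by
the choice of $E$.

If there is no such $E$, then $\M$ itself is a $\Q$-premouse. So unless $\M$ is
a $k$-small $\Q$-premouse, the first level of $\M$ that is not $k$-small above
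$\delta$ exists and is a sound $\Q$-premouse. It is $\wh\Q$ by (F2).
\end{proof}

\begin{lemma}\label{lem:start}
There is a Woodin candidate $\PP$ such that every $\Sigma^1_{k+2}$ property of
$\PP$ holds of some member of $\I$.
\end{lemma}

\begin{proof}
Apply (F3) in $W$. Suppose the construction reaches a level that is not
$(k+1)$-small. By (F2), the core of the first such level is $M_k^\#(\R)$ for a
Woodin $\R$ with $o(\R)<\omega_1^W$. This contradicts the choice of $N$. So we
get a $(k+1)$-small $L[\vec E]$ with $k+1$ Woodin cardinals, the least of which
is $\delta=o(N)$. Then $\PP=L[\vec E]|\delta$ is a candidate. As $\delta$ is a
cutpoint, the construction above $\PP$ is the one in (F4). Thus
$\Lp(\PP)\pins L[\vec E]$, and $\PP$ is Woodin.

Suppose $\Phi(\PP)$ holds. Some level of $\Lp(\PP)$ projecting to $\PP$
satisfies $\Phi^*$. By condensation there is a cardinal $\eta$ of $\PP$ such
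that $\PP|\eta\prec\PP$ and some level of $\PP$ is a $k$-small
$\PP|\eta$-premouse which projects to $\eta$ and satisfies $\Phi^*$. By
condensation again, the same holds of a candidate
$\M\pins L[\vec E]|\omega_1^{L[\vec E]}$ and a cardinal $\bar\eta$ of $\M$. Now
$\M$ is iterable in $W$. So $\M|\bar\eta\in\I$ by Lemma~\ref{lem:hat}, and
$\Phi(\M|\bar\eta)$ holds by (F2) and (F1).
\end{proof}

Fix such a $\PP$.

\begin{definition}
Let $\Q,\Q'$ be candidates. A \emph{step} from $\Q$ to $\Q'$ is a guided tree
$\T$ on $\Q$ such that either $\T$ has last model $\Q'$ and its main branch does
not drop, or $\T$ has limit length and $\M(\T)=\Q'$. A \emph{merger} of
countably many candidates into $\Q'$ is a simultaneous iteration of them by
least disagreement in which every tree is a step to $\Q'$.

A candidate is \emph{generated} from $\Q$ if it occurs in a countable
wellordered sequence which starts with $\Q$, and in which each later term comes
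from earlier ones by a plain step or a merger. It is \emph{suitable} if it is
Woodin and generated from $\PP$.
\end{definition}

Let $\Q\in\I$ and work in $W$. By (Q), any strategy for $\wh\Q$ chooses the
guided branch through each tree based on $\Q$. If such a tree has a nondropping
main branch with embedding $\pi$, then its last model is $\wh{\pi(\Q)}$ by (F2),
and $\pi(\Q)\in\I$. A tree on $\Q$ can be read as a tree on $\wh\Q$. The
dropping models stay the same, and the others become cardinal initial segments
of the new models. In particular, guided trees on $\Q$ follow the strategy of
$\wh\Q$.

\begin{lemma}\label{lem:step}
Let $\T$ be a step in $W$ from $\Q\in\I$ to $\Q'$. Read $\T$ on $\wh\Q$, add the
branch chosen by the strategy if $\T$ has limit length, and let $\M$ be the last
model. Then one of the following holds.
\begin{itemize}
\item[(a)] The main branch does not drop, its embedding sends $\Q$ to $\Q'$, and
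$\M=\wh{\Q'}$.
\item[(b)] $\wh{\Q'}\ins\M$, and either $\wh{\Q'}\neq\M$ or the main branch
drops.
\item[(c)] The main branch drops, and $\M$ is the least level of $\Lp(\Q')$ that
projects strictly below $o(\Q')$.
\end{itemize}
We have $\Q'\in\I$ in cases (a) and (b), and $\Q'\notin\I$ in case (c).
\end{lemma}

\begin{proof}
The height of $\Q'$ is a cardinal of $\M$ or is $o(\M)$. Suppose the main branch
does not drop, and let $\pi$ be its embedding. If $\Q'=\pi(\Q)$, we have (a).
Otherwise $\Q'\pins\pi(\Q)$, and since $\pi(\Q)$ is a candidate,
Lemma~\ref{lem:hat} gives (b). If the main branch drops, then $\M$ is
$o(\Q')$-sound and projects strictly below $o(\Q')$. So Lemma~\ref{lem:hat} and
(F2) give (b) or (c).
\end{proof}

\begin{lemma}[Reflection]\label{lem:refl}
Every $\Sigma^1_{k+2}$ property of a countable sequence of suitable premice
holds in $W$ of a sequence of members of $\I$.
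\end{lemma}

\begin{proof}
The statement that some sequence of candidates generated from $\Q$ has the
property is $\Sigma^1_{k+2}$ in $\Q$. It holds of $\PP$, so it holds in $W$ of a
member of $\I$. It remains to see that $\I$ is closed under plain steps and
mergers in $W$.

A plain step cannot fall under case (c) of Lemma~\ref{lem:step}. Suppose a
merger leads to $\Q'\notin\I$. Then every side falls under (c), where $\M$
depends only on $\Q'$. So all sides drop and reach the same last model, contrary
to (C).
\end{proof}

\begin{lemma}\label{lem:short}
Let $\T$ be a guided putative tree on a suitable $\Q$.
\begin{enumerate}
\item The models of $\T$ are wellfounded.
\item Suppose $\T$ has last model $\M$, and $\R\ins\M$ is passive, with $o(\R)$
at least the length of each extender used. Then $\R$ is Woodin iff $\R=\M$ and
the main branch does not drop.
\item Suppose $\T$ has limit length. If $\M(\T)$ is Woodin, it is a candidate.
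Otherwise $\T$ has a guided branch.
\end{enumerate}
\end{lemma}

\begin{proof}
The following three statements hold in $W$ for all guided $\T$ on members of
$\I$.
\begin{itemize}
\item The models of $\T$ are wellfounded, since $\T$ follows the strategy.
\item In the situation of 2, if $\R\ne\M$ or the main branch drops, then some
level of $\M$ is the $Q$-structure of $\R$. This is (Q).
\item If $\T$ has limit length and $\delta(\T)$ is the least of $k+1$ Woodin
cardinals in a level of $\Lp(\M(\T))$ satisfying $\ZFC$, then $\M(\T)$ is a
candidate. Indeed that level lies below the $Q$-structure. So it is a level of
an iterate, and it satisfies condensation.
\end{itemize}
By (F2) these are $\Pi^1_{k+2}$ properties of $\Q$, so they hold of suitable
$\Q$ by Lemma~\ref{lem:refl}. This proves 1, the forward direction of 2 and the
first half of 3.

Suppose one of the remaining claims fails. Then there are $\T$ and $\Q'$ such
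that $\Q'$ has a $Q$-structure $\Ss$, and either $\Q'$ is the last model of $\T$
and is reached without a drop, or $\Q'=\M(\T)$ and $\T$ has no guided branch.
This is $\Sigma^1_{k+2}$ in $\Q$. So we may take $\T$ and $\Ss$ countable in a
$\Col(\omega,o(\Q))$-extension of $M_k(\Q)$. Then $o(\Ss)<o(\Lp(\Q))$. As $\Q$
is Woodin, there is $\N\pins\Lp(\Q)$ with $o(\N)>o(\Ss)$ which satisfies
$\ZFC^-$ and ``$o(\Q)$ is Woodin and is the largest cardinal''.

By Lemma~\ref{lem:refl} there are such $\Q,\T,\Q',\Ss,\N$ in $W$ with $\Q\in\I$.
If $\T$ has limit length, add the branch $b$ chosen by the strategy of $\wh\Q$.
It is guided for $\T$ on $\wh\Q$ but not for $\T$ on $\Q$. So $b$ does not drop,
and on $\Q$ its model is $\Q'$.

In either case let $\pi$ be the iteration map on $\wh\Q$, and let $\N'$ be the
last model of the tree read on $\N$. Then $o(\Q')$ is Woodin in $\N'$ and is its
largest cardinal. The factor map embeds $\N'$ into $\pi(\N)$ and sends $\Q'$ to
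$\pi(\Q)$. So $\N'$ is a $k$-small $\Q'$-premouse which is iterable in $W$, and
$\N'\ins\Lp(\Q')$ by (F2). But $o(\N')\ge o(\N)>o(\Ss)$. Hence $\Ss\pins\N'$,
and $o(\Q')$ is not Woodin in $\N'$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:merge}
Any countably many suitable premice have a merger into a suitable premouse.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:short}, their guided comparison does not break down, it ends
with a Woodin candidate $\R$, and each of its trees is a step to $\R$.
\end{proof}

We come to the main point. An embedding $\pi:\Q\to\Q'$ \emph{respects} a
function $c$ if
\[
c(\Q,\xi)=c(\Q',\pi(\xi))\quad\text{for all }\xi<o(\Q).
\]
A \emph{run} from $\Q\in\I$ is an $\omega$-stack of guided trees on $\Lp(\Q)$,
each based on the image of $\Q$, and each with a last model reached without a
drop. It gives embeddings $\pi_i:\Q_i\to\Q_{i+1}$ between the images of
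$\Q=\Q_0$. The run is \emph{bad for $c$} if $c(\Q_i,\xi)$ is defined for all $i$
and all $\xi<o(\Q_i)$, and infinitely many $\pi_i$ fail to respect $c$.

\begin{lemma}\label{lem:key}
Let $C$ be as in Theorem~\ref{thm:norm}. In $W$, no run from a member of $\I$ is
bad for a member of $C$.
\end{lemma}

\begin{proof}
Otherwise choose such a run and such a $c$ in $W$, with the norm of $c$ as small
as possible. By the remarks before Lemma~\ref{lem:step}, each $\Q_i$ is in $\I$,
and $\pi_i$ extends to an iteration map $\wh{\Q_i}\to\wh{\Q_{i+1}}$.

Let $B_i$ be the set of $d\in C$ for which some run from $\Q_i$ is bad. This set
is $\Sigma^1_{k+2}$, uniformly in the parameter $\Lp(\Q_i)$. The tail of our run
shows that $c\in B_i$. The norm of $c$ is least in $B_i$, since a member of
smaller norm could be found in the correct model $W$, together with its run.

Let $g$ be generic over $M_k(\Q_i)$ for $\Col(\omega,o(\Lp(\Q_i)))$. Since
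$M_k(\Q_i)[g]$ is correct, it contains members of $B_i$. Let $d$ be any one that
it considers to have least norm. ``Some member of $B_i$ has smaller norm than
$d$'' is $\Sigma^1_{k+2}$, so $d$ has least norm in $V$ too. Thus $c$ and $d$
have equal norm, and they agree at every $(\Q_i,\xi)$. By homogeneity,
$c(\Q_i,\xi)=1$ iff
\[
M_k(\Q_i)\models\text{``the collapse forces that $d(\Q_i,\xi)=1$ for all
$d$ of least norm in $B_i$''.}
\]
This is one formula about $\Q_i$ and $\xi$, the same for all $i$. So every
$\pi_i$ respects $c$, a contradiction.
\end{proof}

Enumerate the formulas as $\varphi_0,\varphi_1,\dots$. Let $\chi_m$ be the
characteristic function of
\[
\{(\Q,\langle l,\xi\rangle): l\le m\text{ and }
M_k(\Q)\models\varphi_l(\Q,\xi,\vec\aleph)\},
\]
where $\langle\cdot,\cdot\rangle$ is G\"odel pairing. Theorem~\ref{thm:norm}
applies to $\chi_m$.

\begin{definition}
A \emph{branch} of a step from $\Q$ to $\Q'$ is its main branch if it has a last
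model, and otherwise any nondropping cofinal branch with model $\Q'$. A
\emph{path} is a nonempty finite sequence of consecutive steps between suitable
premice. Write $\Q\le\Q'$ if there is a path from $\Q$ to $\Q'$. An
\emph{$m$-map} of a path is a composition of branch embeddings, one for each
step, each respecting $\chi_m$. A suitable $\Q$ is \emph{$m$-stable} if,
whenever $\Q\le\Q'\le\Q''$, any two paths from $\Q'$ to $\Q''$ (possibly equal)
have a common $m$-map.
\end{definition}

\begin{lemma}\label{lem:bad}
For each $m$ there is an $m$-stable suitable premouse.
\end{lemma}

\begin{proof}
Otherwise there are suitable $\Q_0\le\Q_1\le\cdots$ and paths $p_i,p_i'$ from
$\Q_i$ to $\Q_{i+1}$ which, for infinitely many $i$, have no common $m$-map. Let
$c$ be the restriction of $\chi_m$ to the pairs $(\R,\xi)$ with $\R$ on one of
the paths and $\xi<o(\R)$. Then $c$ is in the set $C$ of
Theorem~\ref{thm:norm}. With $c$ in place of $\chi_m$, having no common $m$-map
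is $\Pi^1_1$. So Lemma~\ref{lem:refl} gives the same configuration in $W$, for
some $c\in C$, with all premice on the paths in $\I$.

Now work in $W$. No step on these paths falls under case (c) of
Lemma~\ref{lem:step}. So the steps of $p_0,p_1,\dots$ give a stack on
$\wh{\Q_0}$ by its strategy, in which each occurrence of (b) is a drop. Hence
all but finitely many steps fall under (a), and a tail of the stack gives a run.
By Lemma~\ref{lem:key}, all but finitely many of its embeddings respect $c$. The
same holds for $p_0',p_1',\dots$.

For large $i$, the paths $p_i$ and $p_i'$ therefore give two iteration maps
$\wh{\Q_i}\to\wh{\Q_{i+1}}$, composed of embeddings that respect $c$. The
strategy for nondropping stacks based on $\Q_i$ is unique, since it is guided.
So the two maps are equal by the Dodd--Jensen lemma \cite[\S4.2]{outline}. This
contradicts the choice of the paths.
\end{proof}

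Stability passes upward along $\le$. By Corollary~\ref{cor:merge}, we can fix a
suitable $\Q_*$ which is $m$-stable for all $m$.

\begin{lemma}\label{lem:limit}
Let $\T$ be a step from $\Q\ge\Q_*$ to a suitable $\Q'$. It has a branch $b$
with the following property. If, for each $m$, $b_m$ is a branch whose embedding
respects $\chi_m$, then for each $\xi<o(\Q)$ we have $i_b(\xi)=i_{b_m}(\xi)$ for
all large $m$.
\end{lemma}

\begin{proof}
We may assume that $\T$ has limit length. Branches $b_m$ exist by stability.

Let $D(\Q)$ be the set of ordinals below $o(\Q)$ that are definable in $M_k(\Q)$
from $\Q$ and some $\vec\aleph$, and let $\gamma=\sup D(\Q)$. As $o(\Q)$ is
regular in $M_k(\Q)$, the hull of $\gamma\cup\{\Q\}$ and the indiscernibles
meets $o(\Q)$ in $\gamma$. Its collapse is $M_k(\Q|\gamma)$, so $\Q|\gamma$ is
Woodin. By Lemma~\ref{lem:short}(2), $\gamma=o(\Q)$. Likewise $D(\Q')$ is
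cofinal in $o(\Q')=\delta(\T)$. The same definitions give the elements of
$D(\Q)$ and of $D(\Q')$. If $\bar\xi\in D(\Q)$ and $\xi\in D(\Q')$ have the same
definition, then $i_{b_m}(\bar\xi)=\xi$ for all large $m$.

Fix such $\bar\xi,\xi,m$, and let $\alpha_\xi$ be least with
$\nu(E^\T_{\alpha_\xi})>\xi$. An extender $E^\T_\alpha$ with
$\alpha\ge\alpha_\xi$ that is used on $b_m$ cannot move the current image of
$\bar\xi$, since it would send it above $\xi$. So that image is already $\xi$,
and $\crit(E^\T_\alpha)>\xi$. The first such extender is applied to a model of
index $\beta\le\alpha_\xi$. Since its critical point is below
$\nu(E^\T_\beta)$, we get $\beta=\alpha_\xi$. Thus $\alpha_\xi\in b_m$, and all
later critical points on $b_m$ exceed $\xi$.

It follows that $b=\bigcup_{\xi\in D(\Q')}[0,\alpha_\xi]_\T$ is a cofinal
branch, and that each of its proper initial segments lies in $b_m$ for all large
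$m$. So $b$ does not drop, and its critical points after $\alpha_\xi$ exceed
$\xi$. Hence $i_b$ agrees with $i_{b_m}$ on $\bar\xi+1$ for all large $m$. In
particular $i_b$ maps $o(\Q)$ into $\delta(\T)$, so the model of $b$ is $\Q'$.
\end{proof}

For $\Q_*\le\Q\le\Q'$, compose the embeddings $i_b$ along a path from $\Q$ to
$\Q'$. By Lemma~\ref{lem:limit}, the result is the pointwise limit of any
sequence of $m$-maps of that path. By stability it does not depend on the path.
It respects every $\chi_m$, so it extends uniquely to an embedding
\[
\pi_{\Q,\Q'}:\wh\Q\to\wh{\Q'},
\]
and these embeddings commute.

We also have a strategy for plain trees on any $\Q\ge\Q_*$. At a limit stage,
take the guided branch if there is one. Otherwise the tree is a plain step to a
suitable premouse by Lemma~\ref{lem:short}. Then take the branch of
Lemma~\ref{lem:limit}, after which the tree on $\Q$ cannot be continued. Every
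model $\Q'$ of such a tree is suitable, and its iteration map is the restriction
of $\pi_{\Q,\Q'}$.

Next we extend this to $\omega$ rounds of plain trees on the ordinary premouse
$\wh{\Q_*}$ (compare \cite{fns}, used for the corresponding step in \cite{zhu}).
At the start of round $i$ we maintain:
\begin{itemize}
\item the current model $\N_i$, whose part below the least Woodin cardinal is
some $\Q_i\ge\Q_*$;
\item a finite nondropping stack $\vec\U_i$ on $\wh{\Q_i}$ above $\Q_i$, by its
strategy as a $\Q_i$-premouse;
\item an embedding $\sigma_i$ of $\N_i$ into the last model of $\vec\U_i$ which
is the identity on $\Q_i$.
\end{itemize}
As $o(\Q_i)$ is a cutpoint, a plain tree on $\N_i$ consists of a tree based on
$\Q_i$ followed by a tree above the image of $\Q_i$.

Play the first part by the strategy just described. Let $\Q'$ be one of its
models, and copy $\vec\U_i$ to $\wh{\Q'}$ by $\pi_{\Q_i,\Q'}$. The copy follows
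the strategy of $\wh{\Q'}$, by the uniqueness in (F2). The last copy map $\pi'$
agrees with $\pi_{\Q_i,\Q'}$ on $\Q_i$. The corresponding model of the tree on
$\N_i$ is the ultrapower of $\N_i$ by the extender of
$\pi_{\Q_i,\Q'}\!\upharpoonright\!\Q_i$. So $[s,f]\mapsto\pi'(\sigma_i(f))(s)$
embeds it into the last model of the copy, and this map is the identity on
$\Q'$. Play the second part by pulling back along this map. That extends the
copied stack to $\vec\U_{i+1}$ and gives $\sigma_{i+1}$.

After $\omega$ rounds, merge all the $\Q_i$ into a suitable $\Q_\omega$. Since
the maps $\pi_{\Q,\Q'}$ commute, the copies of the stacks $\vec\U_i$ to
$\wh{\Q_\omega}$ extend one another. Their union follows the strategy of
$\wh{\Q_\omega}$, so it has a wellfounded direct limit. The maps $\sigma_i$,
followed by the copy maps, embed the direct limit of the $\N_i$ into it. So that
limit is wellfounded too.

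Finally, run the Mitchell--Steel construction in $\wh{\Q_*}$ below the critical
point of its last extender. By (F3), it either reaches a level that is not
$(k+1)$-small or produces a model with $k+1$ Woodin cardinals. In the second
case the last extender of $\wh{\Q_*}$ backgrounds such a level. The core of the
first such level is $M_{k+1}^\#$. By (F4), stacks on it lift to stacks of plain
trees on $\wh{\Q_*}$. So it is $(\omega,\omega_1)$-iterable, and each play of
$\omega$ rounds has only finitely many drops and a wellfounded direct limit.
This proves Theorem~\ref{thm:main}.

\end{document}
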